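\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\tsp}{\operatorname{tsp}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\lb}{\operatorname{lb}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gap}{\textnormal{\textsc{Gap}}}
\newcommand{\E}{\mathbb E}

\title{Metric-TSP Interdiction: Factor-4 Approximation and Tight SSEH Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximation and Hardness for Metric-TSP Interdiction}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In metric-TSP interdiction, one deletes edges within a budget so as to
maximize the length of a shortest closed walk through all vertices.
Zenklusen gave a factor-$28$ approximation, Linhares and Swamy improved
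the factor to $8$, and Luo, Wang, Wang, and Yu recently reached
$4+\varepsilon$.  We show that $4$ is the approximation threshold under
the Small-Set Expansion Hypothesis: every fixed factor below $4$ is then
NP-hard to achieve, even on complete graphs with metric lengths.

We also show, unconditionally, that the factor $4$ itself is attained by
a deterministic polynomial-time algorithm.  The lower bound controls the
tour length by a number of components plus an independence number, and
hides both terms in one vertex set.  The algorithm rounds a two-point
distribution with the correct mean cost on a weighted laminar tree of cuts.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G=(V,E)$ be a connected undirected graph with $n=|V|\ge2$, rational
lengths $w\ge0$, deletion costs $c\ge0$, and a budget $B\ge0$.  A set
$R\subseteq E$ is \emph{feasible} if $c(R)\le B$.  A \emph{tour} is a
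closed walk that visits every vertex.  Write $\tsp(R)$ for the length of a
shortest tour in $G-R$, and $\mst(R)$ for the length of a minimum spanning
tree of $G-R$.  The \emph{metric-TSP interdiction problem} asks for a
feasible set attaining
\[
  \OPT:=\max\{\tsp(R):R\subseteq E,\ c(R)\le B\}.
\]
Replacing $\tsp$ by $\mst$ gives \emph{MST interdiction}.  We assume that
no feasible set disconnects $G$, which one minimum-cut computation
decides.  A factor-$\rho$ algorithm returns a feasible $R$ with
$\tsp(R)\ge\OPT/\rho$; it is not required to compute $\tsp(R)$.

Frederickson and Solis-Oba~\cite{FS99} gave a logarithmic approximation
for MST interdiction.  Zenklusen~\cite{Z15} obtained the first constant
factor, $14$, and observed that a factor $\rho$ for trees gives a factor
$2\rho$ for tours.  Linhares and Swamy~\cite{LS17} improved the tree
factor to $4$.  Luo, Wang, Wang, and Yu~\cite{LWWY26} recently reached
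$2+\varepsilon$ for trees, and hence $4+\varepsilon$ for tours; they also
proved conditional hardness for the tree problem.

The guarantee for tours is thus a product of two losses.  One factor $2$
is lost in creating components, and another in comparing a tour with a
tree.  This leaves the question of whether an algorithm designed for tours
can avoid paying both.  To our knowledge, no lower bound above $2$ was
known.  We prove that both losses are necessary under the Small-Set
Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10}.  The
hypothesis states that for every $\eta>0$ there is $\delta>0$ such that it
is NP-hard to distinguish graphs in which some set of volume $\delta$ has
edge expansion at most $\eta$ from graphs in which all such sets have edge
expansion at least $1-\eta$.

We then remove the $\varepsilon$ from the upper bound, so the threshold is
attained.  The exponent in our running time is a very large absolute
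constant, and the algorithm is not meant to be practical.
Table~\ref{tab:summary} compares the guarantees.

\begin{table}[t]
\centering
\caption{Factors for metric-TSP interdiction.}
\label{tab:summary}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{lll}
\hline
 & Approximation & Inapproximability\\
\hline
Earlier work & $28$~\cite{Z15}, $8$~\cite{LS17},
 $4+\varepsilon$~\cite{LWWY26} & none known above $2$\\[0.5ex]
This paper & $4$ & $4-\varepsilon$ (SSEH)\\
\hline
\end{tabular}
\end{table}

Both proofs have parallels in the work of Ahadi, Alimi, Alipour, and
Tayefeh~\cite{AAAT26} on remote matching, another max--min problem in a
metric.  Their hardness proof builds a metric whose optimum is a count
plus an independence term, and then transfers a gap through that formula.
Ours has a similar form for tours.  The new difficulty is that the count must be
hidden as well, by the same vertex set, so that the two gaps multiply.
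Their algorithms certify the inner minimum by a laminar family of cuts and
turn a constraint that holds on average into an exact one on the
associated tree.  For interdiction, a rounding of this kind is due to
Linhares and Swamy~\cite{LS17}, and it loses one chain of the tree.  We
arrange for the edge that closes the tour to pay for this chain.

Section~\ref{sec:hardness} contains the lower bound.
Sections~\ref{sec:tools} and~\ref{sec:algorithm} give the tools and the
algorithm, and Section~\ref{sec:proofs} supplies the deferred proofs.

\section{Hardness for Complete Metric Instances}
\label{sec:hardness}

\begin{theorem}[Tight inapproximability]
\label{thm:hardness}
Assume SSEH and $P\ne NP$.  For every fixed $\rho<4$, metric-TSP
interdiction has no polynomial-time factor-$\rho$ algorithm, even when $G$
is complete, $w$ is a metric, and all costs are positive.
\end{theorem}

The proof has three steps.  A truncated path metric first relates tours to
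components and independent sets.  We next use this relation to transfer a
gap for a pair of quadratic forms.  Finally, we obtain that gap from
unique games with expansion.

Let $\Lambda$ be a graph on a vertex set $V_0$, let $L$ be a positive
integer, and add an isolated vertex $r$.  On the complete graph $G$ with
vertex set $V_0\cup\{r\}$, define the metric
\begin{equation}
  w(uv):=\min\{1,\dist_\Lambda(u,v)/L\}.
\label{eq:metric}
\end{equation}
For a set $R$ of edges avoiding $r$, let $k(R)$ be the number of
components of $\Lambda-R$ on $V_0$, and let $\alpha(R)$ be the
independence number of $G-R$.

\begin{lemma}[Tour--independence bounds]
\label{lem:tour}
Let $R$ be a set of edges avoiding $r$.
\begin{enumerate}
\item[(a)] If $R$ contains every edge inside $S\subseteq V_0$ and every
edge of length less than $1$ that meets $S$, then $\tsp(R)\ge2|S|$.
\item[(b)] One can find in polynomial time a tour of $G-R$ of length at
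most
\[
  k(R)+\alpha(R)+2|V_0|/L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a tour enters and leaves each vertex of $S$ along edges of length
$1$, and no edge serves two vertices of $S$.

For (b), call two components of $\Lambda-R$ adjacent if an edge of $G-R$
joins them.  Regard each component as a path with one node, and
concatenate two paths as long as an end of one is adjacent to an end of
the other.  When this stops, choose one vertex from one end component of
each path.  These vertices are independent in $G-R$, so there are at most
$\alpha(R)$ paths.  (This is the undirected case of the Gallai--Milgram
argument~\cite{GM60}.)

Traverse each path from $r$ back to $r$.  A path of $j$ components needs
$j+1$ connecting edges, each of length at most $1$.  Inside a component
$C$, a doubled spanning tree contains a walk from the entry vertex to the
exit vertex that visits all of $C$ and has length at most $2|C|/L$.
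Summing gives the bound.
\qed
\end{proof}

For a symmetric matrix $A$ indexed by a finite set $X$, put
$A(\varphi,\varphi'):=\sum_{x,x'}A(x,x')\varphi(x)\varphi'(x')$ and
$A(\varphi):=A(\varphi,\varphi)$.  For weights $m$ on $X$, put
$m(\varphi):=\sum_xm(x)\varphi(x)$.  Sets are identified with their
indicator functions.

An instance of $\Gap(\sigma,q)$ consists of positive rational weights $m$
with $m(X)=q$, and symmetric nonnegative rational matrices $A$ and $H$
whose rows at $x$ sum to $m(x)$ and $(q-1)m(x)$, respectively.  It is
promised that
\begin{equation}
  A(\varphi)+H(\varphi)\ge m(\varphi)^2
  \qquad\text{for all }\varphi\in[0,1]^X.
\label{eq:promise}
\end{equation}
The task is to distinguish the following cases.
\begin{description}
\item[YES:] Some $S\subseteq X$ has $m(S)=1$, $A(S)\ge1-\sigma$, and
$H(S)\le\sigma$.
\item[NO:] Every $\varphi\in[0,1]^X$ with $m(\varphi)\le1$ has
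$A(\varphi)\le\sigma$.
\end{description}
The matrix $A$ will price the isolation of vertices, and $H$ will price
making them independent.  By \eqref{eq:promise}, the single NO condition
makes both tasks expensive.

\begin{lemma}[Gap transfer]
\label{lem:transfer}
For every $\rho<4$ there is $\sigma>0$ such that, for every fixed $q$, a
polynomial-time factor-$\rho$ algorithm for the instances in
Theorem~\ref{thm:hardness} yields a polynomial-time algorithm for
$\Gap(\sigma,q)$.
\end{lemma}

\begin{proof}
Choose $\theta\le1/10$ with $1/\theta$ an integer and
$2/\rho>1/2+8\theta$.  Set $\sigma:=\theta^4$ and $L:=4q/\theta$.  For a
suitable $d\ge2$ there are arbitrarily large $d$-regular graphs whose
normalized adjacency matrix has all eigenvalues but the first in
$[-\sigma,\sigma]$~\cite{LPS88}.  Fix one, with vertex set $Y$, normalized
adjacency matrix $P$, and $M:=|Y|\ge qd^L/\sigma$.  These choices do not
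depend on the input.

\smallskip\noindent\emph{Construction.}
Put $N:=|X|/\sigma$, $n_x:=\lceil Nm(x)\rceil$, $s:=NM$, and
\[
  V_0:=\{(x,i,y):x\in X,\ 1\le i\le n_x,\ y\in Y\}.
\]
For $u=(x,i,y)$ and $v=(x',i',y')$, define
\[
  a(u,v):=\frac{N A(x,x')}{n_xn_{x'}}\,P(y,y'),
  \qquad
  h(u,v):=\frac{N H(x,x')}{n_xn_{x'}}\cdot\frac1M.
\]
Let $\Lambda$ consist of the pairs $u\ne v$ with $a(u,v)>0$, and use the
metric \eqref{eq:metric}.  For distinct $u,v\in V_0$, set
\[
  B:=(1/2+3\theta)s,\qquad
  c(uv):=a(u,v)+\theta^{-3}h(u,v),\qquad
  c(rv):=B+1.
\]
Every feasible set therefore avoids $r$.

For $U\subseteq V_0$, let $\varphi^x(y)$ be the fraction of indices $i$
with $(x,i,y)\in U$, and let $\varphi(x)$ be the average of $\varphi^x$
over $Y$.  Call $\varphi$ the \emph{density} of $U$.  Since
$|U|=M\sum_xn_x\varphi(x)$ and $M|X|=\sigma s$, the definitions give
\begin{equation}
  |U|-\sigma s\le s\,m(\varphi)\le|U|,\qquad
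  a(U,V_0)=s\,m(\varphi),\qquad
  h(U)=sH(\varphi).
\label{eq:lift}
\end{equation}
In particular, $|V_0|\le2qs$, so the instance has polynomial size.  The
eigenvalue bound and $\|\varphi^x\|^2\le M\varphi(x)$ imply
\[
  \langle\varphi^x,P\varphi^{x'}\rangle
  \le M\varphi(x)\varphi(x')+\sigma M\,\frac{\varphi(x)+\varphi(x')}2.
\]
Consequently,
\begin{equation}
  a(U)=N\sum_{x,x'}A(x,x')\langle\varphi^x,P\varphi^{x'}\rangle
  \le s\bigl(A(\varphi)+\sigma m(\varphi)\bigr).
\label{eq:lift-a}
\end{equation}
If $v=u$ or $w(uv)<1$, the $Y$-coordinates of $u$ and $v$ are at distance
less than $L$ in the expander.  For fixed $u$ this leaves at most $d^L$
values of the coordinate, each carrying $h$-weight at most $q/M$.  Hence
\begin{equation}
  h(u,u)+\sum_{v\ne u:\,w(uv)<1}h(u,v)\le\sigma
  \qquad(u\in V_0).
\label{eq:short}
\end{equation}

\smallskip\noindent\emph{The YES case.}
Let $U$ contain all triples whose first coordinate lies in $S$.  Then
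$s\le|U|\le2s$, $a(U,V_0)=s$, and $a(U)=sA(S)\ge(1-\sigma)s$.  Delete all
edges inside $U$ and all edges of length less than $1$ that meet $U$.
Their $a$-weight is at most $a(U,V_0)-a(U)/2\le(1+\sigma)s/2$.  By
\eqref{eq:lift} and \eqref{eq:short}, their $h$-weight is at most
$\sigma s/2+\sigma|U|\le5\sigma s/2$.  The total cost is at most
\[
  (1/2+\sigma/2+5\theta/2)s\le B-\theta s/3.
\]
Lemma~\ref{lem:tour}(a) gives $\OPT\ge2s$.

\smallskip\noindent\emph{The NO case.}
Let $R$ be feasible.  We bound $k(R)$ by the small-parts argument that
Manurangsi~\cite{M18} used for minimum $k$-cut; see also~\cite{LWWY26}.
Call a component of $\Lambda-R$ small if it has at most $\theta s$
vertices.  There are at most $2q/\theta\le\theta s$ other components.
Suppose that the small components cover at least $(1/2+4\theta)s$
vertices.  Some union $U$ of them then satisfies
$(1/2+4\theta)s\le|U|\le s$.  Its density has $m(\varphi)\le1$, so
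\eqref{eq:lift-a} gives $a(U)\le2\sigma s$.  All edges of $\Lambda$
leaving $U$ belong to $R$, and thus
\[
  c(R)\ge a(U,V_0)-a(U)\ge|U|-3\sigma s>B,
\]
a contradiction.  Therefore $k(R)\le(1/2+5\theta)s$.

Suppose next that $G-R$ has an independent set $I$ of size $2\theta s$.
This size is an integer greater than $1$, so $I\subseteq V_0$.  The density of $I$
satisfies $2\theta-\sigma\le m(\varphi)\le1$.  By \eqref{eq:promise},
\[
  h(I)\ge s\bigl((2\theta-\sigma)^2-\sigma\bigr)\ge3\theta^2s.
\]
The diagonal terms contribute at most $\sigma|I|\le\theta^2s$, by
\eqref{eq:short}.  All edges inside $I$ belong to $R$, so
$c(R)\ge\theta^{-3}\cdot\theta^2s>B$, again a contradiction.  Hence
$\alpha(R)<2\theta s$.  Since $2|V_0|/L\le\theta s$, the tour constructed
in Lemma~\ref{lem:tour}(b) has length at most $(1/2+8\theta)s$.

\smallskip\noindent\emph{The decision procedure.}
Add the same positive amount to all costs, at most $\theta s/3$ in total.
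The YES solution stays feasible, and no new set becomes feasible.  Run the
approximation algorithm, apply Lemma~\ref{lem:tour}(b) to its output $R$,
and answer NO exactly when the resulting tour has length at most
$(1/2+8\theta)s$.  This is correct in the NO case.  In the YES case every
tour of $G-R$ has length at least $2s/\rho>(1/2+8\theta)s$.  Note that the
procedure never needs to evaluate $\tsp(R)$.
\qed
\end{proof}

A \emph{unique game} with vertex set $W$ and alphabet $[q]$ is a
distribution on constraints $(u,v,\pi)$, where $u,v\in W$ are distinct and
$\pi$ permutes $[q]$.  The distribution is invariant under
$(u,v,\pi)\mapsto(v,u,\pi^{-1})$, and we write $\mu$ for the common
marginal of $u$ and $v$.  A labelling $\ell:W\to[q]$ satisfies the
constraint if $\ell(v)=\pi(\ell(u))$.  The value $\val$ is the largest
probability of a satisfied constraint over all labellings.

\begin{theorem}[{Raghavendra, Steurer, and Tulsiani~\cite[Theorem~3.2]{RST12}}]
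\label{thm:rst}
Assume SSEH.  Let $\varepsilon>0$ be sufficiently small and put
$\xi:=\varepsilon/(2-\varepsilon)$.  For every $q$ and every $\gamma>0$,
it is NP-hard to distinguish unique games over $[q]$ with
$\val\ge1-3\varepsilon$ from those with $\val\le O(q^{-\xi})+\gamma$ and
\begin{equation}
  \Pr[u\in T\text{ and }v\in T]\le\mu(T)^{1+\xi}+\gamma
  \qquad\text{for all }T\subseteq W.
\label{eq:profile}
\end{equation}
\end{theorem}

The statement in~\cite{RST12} is slightly stronger.  Its completeness is
$1-2\varepsilon-o(\varepsilon)$, and in place of $\mu(T)^{1+\xi}$ it has
the noise stability, at correlation $1-\varepsilon$, of a Gaussian
half-line of measure $\mu(T)$.  By Gaussian hypercontractivity, that
quantity is at most $\mu(T)^{2/(2-\varepsilon)}=\mu(T)^{1+\xi}$.

The matrix $A$ below is a two-step label-extended graph, in the spirit of
the reduction from expanding unique games to small-set expansion
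in~\cite{RS10}.  The added ingredient is $H$, which takes the same two
steps but changes the label at the middle vertex.

\begin{lemma}[Two-form gap]
\label{lem:gap}
Assume SSEH.  For every $\sigma>0$ there is $q$ such that $\Gap(\sigma,q)$
is NP-hard.
\end{lemma}

\begin{proof}
Take a game from Theorem~\ref{thm:rst} with $\varepsilon\le\sigma/6$; the
parameters $q$ and $\gamma$ are fixed at the end.  Discard vertices of
measure zero, and put $X:=W\times[q]$ and $m(v,i):=\mu(v)$.  For a
function $\varphi$ on $X$, let
$\bar\varphi(u,i):=\E[\varphi(v,\pi(i))\mid u]$.  With $u$ drawn from
$\mu$, define the matrices through their bilinear forms:
\[
  A(\varphi,\psi):=\E_u\sum_i\bar\varphi(u,i)\bar\psi(u,i),
  \qquad
  H(\varphi,\psi):=\E_u\sum_{i\ne j}\bar\varphi(u,i)\bar\psi(u,j).
\]
They are symmetric and nonnegative.  Write $F(v):=\sum_i\varphi(v,i)$ and
$\bar F(v):=\sum_i\bar\varphi(v,i)$.  Both functions have mean
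$m(\varphi)$ under $\mu$.  Taking $\psi\equiv1$ gives the required row
sums, and
\[
  A(\varphi)+H(\varphi)=\E_u\bar F(u)^2\ge m(\varphi)^2
\]
gives \eqref{eq:promise}.

Suppose that a labelling $\ell$ has value at least $1-3\varepsilon$, and
let $\varphi$ be the indicator of $S:=\{(v,\ell(v)):v\in W\}$.  Then
$\bar F\equiv1$, so $m(S)=1$ and $A(S)+H(S)=1$.  Moreover,
\[
  A(S)\ge\bigl(\E_u\bar\varphi(u,\ell(u))\bigr)^2
  \ge(1-3\varepsilon)^2\ge1-\sigma.
\]
This is a YES instance.

Now consider a game of the second kind, and let $\varphi\in[0,1]^X$ have
$m(\varphi)\le1$.  For a random constraint, put
\[
  Z:=\sum_i\bar\varphi(u,i)\,\varphi(v,\pi(i)).
\]
Then $A(\varphi)=\E Z$ and $Z\le\min\{\bar F(u),F(v)\}\le q$.  By Markov's
inequality, $T_z:=\{v:\max\{F(v),\bar F(v)\}>z\}$ has measure at most
$2/z$.  If $Z>z$, both $u$ and $v$ lie in $T_z$.  Thus, for $t\ge1$,
\eqref{eq:profile} yields
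\[
  \E\max\{Z-t,0\}\le\int_t^\infty(2/z)^{1+\xi}\,dz+q\gamma
  \le\frac4{\xi t^\xi}+q\gamma.
\]

To bound $\E\min\{Z,t\}$, label the vertices independently, giving each
$v\notin T_{t^2}$ the label $i$ with probability at least
$(\varphi(v,i)+\bar\varphi(v,i))/(2t^2)$.  This is possible because these
numbers sum to at most $1$.  A constraint with both ends outside $T_{t^2}$
is satisfied with probability at least $Z/(4t^4)$, so such constraints
contribute at most $4t^4\val$.  The other constraints have probability at
most $4/t^2$ and contribute at most $4/t$.  Altogether,
\[
  A(\varphi)\le\frac4{\xi t^\xi}+\frac4t
   +4t^4\bigl(O(q^{-\xi})+\gamma\bigr)+q\gamma.
\]
Choose $t$ large, then $q$ large, and then $\gamma$ small.  The right side
becomes at most $\sigma$, so this is a NO instance.
\qed
\end{proof}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Theorem~\ref{thm:hardness}.}]
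Given $\rho<4$, take $\sigma$ from Lemma~\ref{lem:transfer} and then $q$
from Lemma~\ref{lem:gap}.  A factor-$\rho$ algorithm would solve the
NP-hard problem $\Gap(\sigma,q)$ in polynomial time.
\qed
\end{trivlist}

\section{Tools for the Algorithm}
\label{sec:tools}

From now on $G$ is arbitrary, and $w$, $c$, and $B$ are scaled to be
integers.  For $F\subseteq E$, let $\kappa(F)$ be the number of components
of $(V,F)$, and put $E_t:=\{e\in E:w(e)\le t\}$.  Kruskal's algorithm
gives
\[
  \mst(R)=\int_0^\infty\bigl(\kappa(E_t\setminus R)-1\bigr)\,dt.
\]
For feasible $R$, let $\beta(R)$ be the largest edge length in a minimum
spanning tree of $G-R$.  We compare candidate solutions by the computable
quantity $\lb(R):=\mst(R)+\beta(R)$.  The next bounds are standard.

\begin{lemma}[Tour certificate]
\label{lem:certificate}
Every feasible $R$ satisfies $\lb(R)\le\tsp(R)\le2\mst(R)$.
\end{lemma}

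\begin{proof}
The edges of a tour form a connected Eulerian multigraph, which has an
edge of length at least $\beta(R)$.  Removing one copy of this edge leaves
it connected.  For the upper bound, double a minimum spanning tree.
\qed
\end{proof}

Fix a positive edge length $\tau$ and put $E':=\{e\in E:w(e)<\tau\}$.  For
$C\subseteq V$, let $\delta(C)$ be the set of edges of $E'$ with exactly
one end in $C$, and $E'[C]$ the set of those with both ends in $C$.  For
$R\subseteq E'$, define
\[
  f(R):=\int_0^\tau\bigl(\kappa(E_t\setminus R)-1\bigr)\,dt.
\]
The function $f$ is nonnegative and nondecreasing.  It is supermodular
because $n-\kappa$ is the rank function of a graphic matroid.

Call $R\subseteq E'$ \emph{splitting} if $\kappa(E'\setminus R)\ge2$.
Every feasible $R\subseteq E'$ has $\lb(R)\ge f(R)$.  A feasible splitting
set satisfies the stronger bounds
\begin{equation}
  f(R)\ge\tau,\qquad \lb(R)\ge f(R)+\tau.
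\label{eq:splitting}
\end{equation}
Let $\mathcal S$ be the family of all splitting sets.  For
$\varnothing\ne C\subsetneq V$, let
$\mathcal S_C:=\{R:\delta(C)\subseteq R\subseteq E'\}$.  Then $\mathcal S$
is the union of the families $\mathcal S_C$.  Each $\mathcal S_C$ is
closed under intersection, but $\mathcal S$ need not be.

As in~\cite{Z15,LS17}, we relax the budget and put
$f_\lambda(R):=f(R)-\lambda c(R)$.  Unlike there, we keep the requirement
that $R$ be splitting.

\begin{lemma}[Splitting Lagrangian pair]
\label{lem:pair}
Suppose that $c(E')>B$, and let $\mathcal F$ be $\mathcal S$ or some
$\mathcal S_C$.  In polynomial time, one can either determine that
$\mathcal F$ has no feasible member, or find $R_1,R_2\in\mathcal F$ with
$c(R_1)\le B<c(R_2)$ that both maximize $f_\lambda$ over $\mathcal F$ for
a common $\lambda\ge0$.
\end{lemma}

The next lemma converts a distribution on two nested sets, with mean cost
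$B$, into a single feasible set.  Part~(a) is essentially the
tree-knapsack rounding of Linhares and Swamy~\cite{LS17}.  Part~(b)
removes its additive loss when the larger set has constant probability.
Fix $K:=11000$.

\begin{lemma}[Mean-budget rounding]
\label{lem:rounding}
Let $Q\subseteq Q'\subseteq E'$ satisfy $c(Q)\le B<c(Q')$, and put
\[
  p:=\frac{B-c(Q)}{c(Q'\setminus Q)},\qquad \Delta:=f(Q')-f(Q).
\]
In polynomial time, one can find a feasible $R$ with
$Q\subseteq R\subseteq Q'$ such that
\begin{enumerate}
\item[(a)] $f(R)\ge f(Q)+p\Delta/2-\tau$;
\item[(b)] if $p\ge1/3$ and $\Delta\ge(2K-2)\tau$, then
$f(R)\ge f(Q)+p\Delta/2$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}.  They will settle
every instance whose optimum is large compared with $\tau$.  For the
remaining instances we enumerate cuts before rounding, a strategy also
used in~\cite{LWWY26}.

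\begin{lemma}[Many components or few cuts]
\label{lem:enumeration}
In polynomial time, one can either find a feasible $R\subseteq E'$ with
$\kappa(E'\setminus R)\ge K$, or list all $C\subseteq V$ with
$c(\delta(C))\le B$.
\end{lemma}

\begin{proof}
Start from the partition $\{V\}$.  While some part $U$ has a cut of cost
at most $B/K$ in $(U,E'[U])$, split it along that cut.  If $K$ parts are
reached, the edges between them form the required set.

Otherwise there are fewer than $K$ parts, and each is a singleton or has
minimum cut greater than $B/K$.  Let $c(\delta(C))\le B$.  For each part
$U$, the set $C\cap U$ is empty, equals $U$, or defines a cut of
$(U,E'[U])$ within a factor $K$ of the minimum.  There are $n^{O(K)}$ such
cuts~\cite{KS96}, and they can be listed deterministically in
$n^{O(K)}$ arithmetic operations~\cite{NNI97}.  Test all $n^{O(K^2)}$
combinations.
\qed
\end{proof}

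\section{A Factor-4 Approximation Algorithm}
\label{sec:algorithm}

The algorithm guesses the longest edge of a minimum spanning tree after an
optimal deletion.  The two sets of a Lagrangian pair need not be nested,
so it rounds along two different nested pairs.

\par\medskip
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\noindent\textbf{Algorithm 1: Splitting-pair algorithm}\par\smallskip
\noindent Record $\varnothing$.  For every positive edge length $\tau$:
\begin{itemize}
\renewcommand{\labelitemi}{--}
\item If $c(E')\le B$, record $E'$ and proceed to the next $\tau$.
\item Apply Lemma~\ref{lem:enumeration}.  If it returns a feasible set,
record it.
\item Apply Lemma~\ref{lem:pair} to $\mathcal S$, and to $\mathcal S_C$
for every listed $C\notin\{\varnothing,V\}$.
\item For each pair $R_1,R_2$ obtained, apply Lemma~\ref{lem:rounding} to
$R_1\subseteq R_1\cup R_2$ and to $R_1\cap R_2\subseteq R_2$, and record
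both results.
\end{itemize}
\noindent Return a recorded set maximizing $\lb$.
\end{minipage}}
\par\medskip
All recorded sets are feasible, and
Lemmas~\ref{lem:pair}--\ref{lem:enumeration} bound the running time by a
fixed polynomial.  No randomness is used.

\begin{lemma}[Value of a pair]
\label{lem:value}
Let $R_1,R_2$ be the pair obtained for $\mathcal F$, and let
$R^*\in\mathcal F$ be feasible.  Suppose that $\mathcal F$ is closed under
intersection or that $f(R^*)\ge2K\tau$.  Then one of the two sets recorded
for this pair satisfies $\lb(R)\ge f(R^*)/2$.
\end{lemma}

\begin{proof}
Put $Q:=R_1\cap R_2$, $z:=c(R_2\setminus R_1)$, $\Delta:=f(R_2)-f(Q)$, and
\[
  D:=f_\lambda(Q)-f_\lambda(R_2)=\lambda z-\Delta.
\]
The two applications of Lemma~\ref{lem:rounding} have parameters
$p_1=(B-c(R_1))/z$ and $p_2=(B-c(Q))/z$, with $0\le p_1\le p_2<1$.  Call
their results $R'$ and $R''$.

The number $U:=f_\lambda(R_1)+\lambda B=f_\lambda(R_2)+\lambda B$ is at
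least $f(R^*)$.  Substituting $\lambda z=\Delta+D$ in its two expressions
gives
\begin{equation}
  U=f(R_1)+p_1(\Delta+D)=f(Q)+p_2\Delta-(1-p_2)D.
\label{eq:U}
\end{equation}
By supermodularity, $f(R_1\cup R_2)-f(R_1)\ge\Delta$.  The set $R'$
contains $R_1$ and is therefore splitting.  The extra $\tau$ in
\eqref{eq:splitting} cancels the loss in Lemma~\ref{lem:rounding}(a), so
$\lb(R')\ge f(R_1)+p_1\Delta/2$.  Also,
$\lb(R'')\ge f(Q)+p_2\Delta/2-\tau$.  With \eqref{eq:U} and
$f(R_1)\ge\tau$, we obtain
\begin{align}
  2\lb(R')-U&\ge\tau-p_1D,\label{eq:first}\\
  2\lb(R'')-U&\ge f(Q)+(1-p_2)D-2\tau.\label{eq:second}
\end{align}
If $\mathcal F$ is closed under intersection, then $Q\in\mathcal F$ and
$D\le0$, so \eqref{eq:first} suffices.

Now let $f(R^*)\ge2K\tau$.  We may assume that both right sides are
negative.  Then $D>0$, $f(Q)<2\tau$, and
\[
  (1-p_2)D<2\tau<2p_1D\le2p_2D,
\]
whence $p_2>1/3$.  By \eqref{eq:U},
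$\Delta\ge U-f(Q)\ge(2K-2)\tau$.  Lemma~\ref{lem:rounding}(b) now applies
to $R''$ and gives $2\lb(R'')\ge2f(Q)+p_2\Delta\ge U$.
\qed
\end{proof}

\begin{theorem}[Factor-4 guarantee]
\label{thm:algorithm}
Algorithm~1 is a deterministic polynomial-time factor-$4$ algorithm for
metric-TSP interdiction.
\end{theorem}

\begin{proof}
Assume $\OPT>0$.  Let $O$ be an optimal set, and consider the iteration
with $\tau=\beta(O)$.  The set $R^*:=O\cap E'$ is feasible and splitting,
and $f(R^*)=\mst(O)\ge\OPT/2$.  By Lemma~\ref{lem:certificate}, it is
enough to find a recorded set with $\lb(R)\ge f(R^*)/2$.

If $c(E')\le B$, the set $E'$ works by monotonicity.  If
$f(R^*)\ge2K\tau$, use Lemma~\ref{lem:value} with $\mathcal F=\mathcal S$.
So let $f(R^*)<2K\tau$.  If Lemma~\ref{lem:enumeration} returns a feasible
set $R$, then $f(R)\ge(K-1)\tau$, and \eqref{eq:splitting} gives
$\lb(R)\ge K\tau>f(R^*)/2$.  Otherwise its list contains a component $C$
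of $(V,E'\setminus R^*)$, because $\delta(C)\subseteq R^*$.  Then
$R^*\in\mathcal S_C$, and Lemma~\ref{lem:value} applies with
$\mathcal F=\mathcal S_C$.
\qed
\end{proof}

\section{Proofs of the Structural Lemmas}
\label{sec:proofs}

It remains to establish the Lagrangian pair and the rounding lemma.  The
first proof extends to several length levels the method of Ba\"iou,
Barahona, and Mahjoub~\cite{BBM00} for optimizing over nontrivial
partitions.

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Lemma~\ref{lem:pair}.}]
We first maximize $f_\lambda$ over $\mathcal F$ for a given rational
$\lambda\ge0$.  For $\mathcal S_C$ this is a submodular minimization,
which takes polynomial time~\cite{GLS88}.  For $\mathcal S$, consider the
surviving edges $F=E'\setminus R$ and put
\[
  \psi(F):=\int_0^\tau\bigl(n-\kappa(F\cap E_t)\bigr)\,dt-\lambda c(F).
\]
Then $f_\lambda(R)=(n-1)\tau-\lambda c(E')-\psi(F)$.  The function $\psi$
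is submodular, and it is additive over edge sets that share no vertex.
Define
\[
  g(C):=\min\{\psi(F):F\subseteq E'[C]\},
\]
which can be evaluated by submodular minimization.  If $F$ and $F'$ attain
$g(C)$ and $g(C')$, then
\[
  g(C)+g(C')\ge\psi(F\cap F')+\psi(F\cup F')
  \ge g(C\cap C')+g(C\cup C').
\]
Thus $g$ is submodular, and so is $C\mapsto g(C)+g(V\setminus C)$.  The
set $R$ is splitting exactly when
$F\subseteq E'[C]\cup E'[V\setminus C]$ for some nonempty proper $C$.  It
therefore suffices to minimize $g(C)+g(V\setminus C)$ over these $C$.  We
do so by fixing, in all possible ways, one vertex inside $C$ and one
outside.

At $\lambda=0$, the infeasible set $E'\in\mathcal F$ is a maximizer.  At
$\lambda=n\tau$, every maximizer has minimum cost in $\mathcal F$, since
costs are integers and $0\le f<n\tau$.  If such a maximizer is infeasible,
so is every member of $\mathcal F$.  Otherwise use bisection, keeping an
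infeasible maximizer $R_2$ at the left endpoint and a feasible maximizer
$R_1$ at the right endpoint.

The function $\lambda\mapsto\max_{R\in\mathcal F}f_\lambda(R)$ is convex
and piecewise linear, and its breakpoints have denominators at most
$c(E')$.  Stop when the closed interval is shorter than $c(E')^{-2}$, so
that it contains at most one breakpoint.  It does contain one, because
$c(R_1)\ne c(R_2)$.  Both sets are maximizers at that breakpoint.
\qed
\end{trivlist}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Lemma~\ref{lem:rounding}.}]
Let $0=t_0<\dots<t_{h-1}$ be the distinct numbers among $0$ and the
lengths in $E'$, and put $t_h:=\tau$.  For $0\le i<h$, create a node
$(i,C)$ for each component $C$ of $(V,E_{t_i}\setminus Q')$.  Its parent,
for $i<h-1$, is the node of level $i+1$ that contains $C$.  This
represents the laminar family of components as a forest.  Call a set of
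nodes \emph{closed} if it contains all descendants of its members.

Associate with $(i,C)$ the edge set
\[
  Z(i,C):=\{e\in\delta(C)\setminus Q:w(e)=t_i\}\subseteq Q'\setminus Q,
\]
and call $c(Z(i,C))$ its \emph{price}.  An edge belongs to at most two of
these sets, so the total price is at most $2c(Q'\setminus Q)$.  Let
$\widehat C$ be the component of $(V,E_{t_i}\setminus Q)$ that contains
$C$, and suppose that it contains $k$ nodes of level $i$.  Give $(i,C)$
the \emph{value} $(t_{i+1}-t_i)(1-1/k)$.  The total value is $\Delta$.  A
\emph{chain}, meaning a subset of a root--leaf path, has value at most
$\tau$.

For a closed set $\mathcal D$ of value $\nu(\mathcal D)$, let
$R(\mathcal D)$ be the union of $Q$ and the sets $Z(i,C)$ with
$(i,C)\in\mathcal D$.  We claim that
\begin{equation}
  f(R(\mathcal D))\ge f(Q)+\nu(\mathcal D).
\label{eq:closed}
\end{equation}
Let $(i,C)\in\mathcal D$.  An edge of length $t_j\le t_i$ that leaves $C$
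also leaves a node of level $j$ inside $C$.  That node belongs to
$\mathcal D$, so the edge belongs to $R(\mathcal D)$.  Since
$R(\mathcal D)\subseteq Q'$, the set $C$ is a component of
$(V,E_{t_i}\setminus R(\mathcal D))$.  If $\mathcal D$ contains $k'$ of
the $k$ nodes inside $\widehat C$, then $\widehat C$ breaks into at least
$\min\{k'+1,k\}\ge1+k'(1-1/k)$ components.  Summing over all $\widehat C$
and all levels proves \eqref{eq:closed}.

\smallskip\noindent\emph{Part (a).}
We show that, for $x\in[0,1]$, every forest has a closed set with at most
an $x$ fraction of the total price and at least an $x$ fraction of the
total value, less the value of one chain.  Treat its trees as items of a
fractional knapsack whose capacity is an $x$ fraction of the total price.
The greedy optimum collects at least an $x$ fraction of the value and has
at most one fractional item.  Keep the trees that it takes completely.  If
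it takes a fraction $x'\in(0,1)$ of some tree, remove the root of that
tree and recurse on the remaining forest with $x'$.  The removed roots
form a chain, and only their value is lost.

With $x=p/2$, the price is at most $p\,c(Q'\setminus Q)=B-c(Q)$, and the
value is at least $p\Delta/2-\tau$.  Now apply \eqref{eq:closed}.

\smallskip\noindent\emph{Part (b).}
Under the hypotheses of (b) we use a different set, which satisfies (a) as
well.  List the nodes in postorder and lay them out on $[0,\Delta]$ as
consecutive intervals whose lengths are their values.  Divide $[0,\Delta]$
into $b:=144$ equal pieces, and group the nodes into blocks according to
the piece that contains their left endpoint.  A node has value at most
$\tau$, so each block has value at least $\Delta/b-\tau$.

In postorder, a subtree occupies an interval that ends at its root.  A
node with a descendant outside its block is therefore an ancestor of the
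node just before that block.  Such nodes form a chain.  Removing them
leaves $b$ disjoint closed blocks, each of value at least
$\Delta/b-2\tau$.

Let $j:=\lceil pb/2\rceil+1\le73$, and let $\mathcal D$ be the union of
$j$ blocks chosen uniformly without replacement.  An edge of
$Q'\setminus Q$ is associated with at most two blocks.  It thus belongs to
$R(\mathcal D)$ with probability at most
\[
  \frac{2j}b-\frac{j(j-1)}{b(b-1)}
  \le p+\frac4b-\frac{p^2}4\le p,
\]
where the last step uses $p\ge1/3$.  Hence one of the constantly many
choices makes $R(\mathcal D)$ feasible, and we find it by trying all of
them.  Every choice has
\[
  \nu(\mathcal D)\ge j\left(\frac\Delta b-2\tau\right)
  \ge\frac{p\Delta}2+\frac\Delta{144}-146\tau
  \ge\frac{p\Delta}2,
\]
because $2K-2\ge144\cdot146$.  Inequality \eqref{eq:closed} completes the
proof.
\qed
\end{trivlist}

\begin{thebibliography}{99}

\bibitem{AAAT26}
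Ahadi, A., Alimi, M., Alipour, S., Tayefeh, S.:
Remote matching: Exact-cardinality approximation and tight UGC hardness.
arXiv:2609.26671 (2026)

\bibitem{BBM00}
Ba\"iou, M., Barahona, F., Mahjoub, A.R.:
Separation of partition inequalities.
Math. Oper. Res. 25(2), 243--254 (2000)

\bibitem{FS99}
Frederickson, G.N., Solis-Oba, R.:
Increasing the weight of minimum spanning trees.
J. Algorithms 33(2), 244--266 (1999)

\bibitem{GM60}
Gallai, T., Milgram, A.N.:
Verallgemeinerung eines graphentheoretischen Satzes von R\'edei.
Acta Sci. Math. (Szeged) 21, 181--186 (1960)

\bibitem{GLS88}
Gr\"otschel, M., Lov\'asz, L., Schrijver, A.:
Geometric Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{KS96}
Karger, D.R., Stein, C.:
A new approach to the minimum cut problem.
J. ACM 43(4), 601--640 (1996)

\bibitem{LS17}
Linhares, A., Swamy, C.:
Improved algorithms for MST and metric-TSP interdiction.
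In: ICALP 2017, LIPIcs 80, 32:1--32:14. arXiv:1706.00034

\bibitem{LPS88}
Lubotzky, A., Phillips, R., Sarnak, P.:
Ramanujan graphs. Combinatorica 8(3), 261--277 (1988)

\bibitem{LWWY26}
Luo, J., Wang, C., Wang, C., Yu, W.:
Two $(2+\epsilon)$-approximation algorithms for minimum spanning tree
interdiction. arXiv:2611.24526 (2026)

\bibitem{M18}
Manurangsi, P.:
Inapproximability of maximum biclique problems, minimum $k$-cut and densest
at-least-$k$-subgraph from the small set expansion hypothesis.
Algorithms 11(1), 10 (2018)

\bibitem{NNI97}
Nagamochi, H., Nishimura, K., Ibaraki, T.:
Computing all small cuts in an undirected network.
SIAM J. Discrete Math. 10(3), 469--481 (1997)

\bibitem{RS10}
Raghavendra, P., Steurer, D.:
Graph expansion and the unique games conjecture.
In: STOC 2010, 755--764

\bibitem{RST12}
Raghavendra, P., Steurer, D., Tulsiani, M.:
Reductions between expansion problems.
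In: CCC 2012, 64--73. Theorem numbering follows arXiv:1011.2586

\bibitem{Z15}
Zenklusen, R.:
An $O(1)$-approximation for minimum spanning tree interdiction.
In: FOCS 2015, 709--728. arXiv:1508.01448

\end{thebibliography}

\end{document}
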